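# Locally algebraically cartesian closed categories are categories of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a semi-abelian category is locally algebraically cartesian closed (LACC) if and only if it is a full subcategory of a category of reduced presheaves of groups, closed under finite limits and wreath products. Internal actions then become group actions, and Higgins commutators are generated by group commutators. We deduce that every LACC semi-abelian category is action accessible. We also construct a LACC variety that is not action representable, which solves an open problem. Finally, we classify the LACC and the action representable varieties among all varieties defined by multilinear identities.

## 1. Introduction

### What was known

Cigoli, Gray and Van der Linden [CGV1] studied two independent ways in which commutators in a semi-abelian category can fail to behave like commutators of groups. The corresponding good behaviours are normality of Higgins commutators (NH) and "Smith is Huq" (SH). Behind this lies a broader question: *which categorical axiom makes a semi-abelian category behave like the category of groups, and why?*

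A leading candidate is Gray's condition LACC [Gr1, BG]: all change-of-base functors of the fibration of points have right adjoints. It implies algebraic coherence, and hence (NH) and (SH) [CGV2]. The previous results on its scope are as follows.

* **Examples.** Additive categories and groups in a cartesian closed category with pullbacks are LACC [Gr1, BG]. So are Lie algebras in an additive cocomplete closed symmetric monoidal category [Gr2, GG]. These are essentially the only examples recorded in [DGV, DHV]. The right adjoints are called wreath products in [DGV], by analogy with groups.
* **Converse results.** Among varieties of algebras with one bilinear product over an infinite field of characteristic ≠ 2, the only non-abelian LACC variety is that of Lie algebras [GV]. The proof uses a computer calculation with 128 polynomial equations. The same classification holds for action representability [GTVV].
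* **Several products.** The case of several products was raised in [GTVV]. For action representability of operadic varieties in characteristic ≠ 2, Mancini [Ma] settled the cases where the products are all commutative or all anticommutative. Over an infinite field he also settled the case of one product of each kind.
* **An open problem.** Whether LACC implies representability of actions, or of representations, is posed as open in [GTVV]. For actions it is recorded as still open in [DMV].

### What is new

Let $\mathcal S$ be a category with a zero object. Write $\mathcal G(\mathcal S)$ for the category of *reduced presheaves of groups*, that is, functors $H:\mathcal S^{op}\to\mathsf{Grp}$ with $H(0)=1$. Its wreath products are described in §2.

**Theorem A.** *A semi-abelian category $\mathcal C$ is LACC if and only if there is a full, faithful, finite-limit-preserving functor $U:\mathcal C\to\mathcal G(\mathcal S)$, for some $\mathcal S$, whose essential image is closed under wreath products. In that case, isomorphism classes of split extensions of $B$ by $X$ correspond bijectively to actions of $UB$ on $UX$ by automorphisms.*

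No group operation is assumed on the objects of $\mathcal C$; the proof constructs one. The functor $U$ need not preserve regular epimorphisms: for abelian $\mathcal C$ it is the Yoneda embedding.

**Theorem B.**

1. *Every LACC semi-abelian category is action accessible.*
2. *There is a one-sorted, finitary, semi-abelian LACC variety in which neither actions nor representations are representable. It is not even weakly action representable.*

**Theorem C.** *Let $\mathcal C$ be LACC and semi-abelian, and let $U$ be the embedding constructed in §3.*

1. *For arbitrary subobjects $K,L\le X$, the Higgins commutator $[K,L]$ is the smallest $D\le X$ such that $UD$ contains all commutators $[k,l]=klk^{-1}l^{-1}$ with $k\in UK$, $l\in UL$.*
2. *The abelian objects of $\mathcal C$ carry a closed, coherently associative and symmetric tensor product $\boxtimes$, possibly without unit.*
3. *Let $X_1\ge X_2\ge\cdots$ be normal subobjects of $X_1$ with $[X_m,X_n]\le X_{m+n}$. Then the group commutator makes $(X_n/X_{n+1})_n$ a graded Lie algebra with respect to $\boxtimes$.*

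Throughout, "Lie algebra" means that the bracket is antisymmetric and satisfies the Jacobi identity.

Let $k$ be a commutative ring. An *operadic variety* is a variety of $k$-modules with any set of multilinear operations of arities $\ge1$, defined by multilinear identities. Its unary multilinear operations form a $k$-algebra $R$. A *tensor structure* on $R\text{-Mod}$ is a $k$-bilinear bifunctor, cocontinuous in each variable, with coherent associativity and symmetry isomorphisms. No unit is required.

**Theorem D.** *For an operadic variety $\mathcal V$ the following are equivalent:*

* *(a) $\mathcal V$ is LACC;*
* *(b) $\mathcal V$ is action representable;*
* *(c) $\mathcal V$ has representable representations;*
* *(d) $\mathcal V$ is isomorphic, over $R\text{-Mod}$, to the category of Lie algebras for some tensor structure on $R\text{-Mod}$.*

*Suppose further that $k$ is a field, $\mathcal V$ is non-trivial, and its basic multilinear operations have arity $\ge2$, with finitely many of them binary. Then (a)–(d) hold exactly when $\mathcal V$ is term equivalent to vector spaces or to Lie algebras over $k$.*

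The last statement settles all the cases of the classification left open in [Ma]. In characteristic zero every variety of algebras is operadic, so it also gives a computer-free proof of the classifications in [GV, GTVV] there.

## 2. Conventions and wreath products

We use the standard theory of semi-abelian categories [BB], and enlarge the universe when we need $\mathcal C$ to be small.

Let $\mathrm{Pt}_B$ be the category of split epimorphisms onto $B$ with a chosen section. Its coproducts are pushouts under $B$. The kernel functor $K_B:\mathrm{Pt}_B\to\mathcal C$ has left adjoint $X\mapsto(B+X\to B)$, and the kernel of $B+X\to B$ is denoted $B\flat X$. We use two results of Gray [Gr1].

* **(G1)** A semi-abelian category is LACC if and only if every $K_B$ has a right adjoint.
* **(G2)** A semi-abelian variety is LACC if and only if $B\flat X+B\flat Y\to B\flat(X+Y)$ is always invertible.

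If the variety has a group operation, it suffices to check (G2) on finitely generated free algebras. Indeed, the underlying set of $B\flat X$ is then a natural retract of that of $B+X$, so both sides preserve sifted colimits.

A *map* between objects of $\mathcal G(\mathcal S)$ is a natural transformation of the underlying set-valued presheaves. Maps preserve $1$, since the presheaves are reduced. The morphisms of $\mathcal G(\mathcal S)$ are called *homomorphisms*. Formulas with elements have their usual meaning for presheaves.

For $H,B\in\mathcal G(\mathcal S)$, define $H^B\in\mathcal G(\mathcal S)$ by
$$H^B(s)=\{\text{natural } f:\mathcal S(-,s)\times B\to H \mid f(0,b)=1\text{ for all }b\}.$$
This is the largest reduced subgroup of the usual exponential. Maps $A\to H^B$ correspond to maps $\psi:A\times B\to H$ with $\psi(1,b)=1$.

The group $B$ acts on $H^B$ by $(b\cdot f)(x)=f(xb)$. The *wreath product* is $H\wr B=H^B\rtimes B$. If $B$ acts on $X$ by automorphisms, homomorphisms $g:X\to H$ correspond to equivariant homomorphisms $X\to H^B$ by
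$$x\longmapsto\big(b\mapsto g(b\cdot x)\big).\tag{1}$$
The inverse correspondence is evaluation at $1$. So $-\wr B$ is right adjoint to the kernel functor.

**Lemma 2.1.** *Let $\mathcal D\subseteq\mathcal G(\mathcal S)$ be full, replete, and closed under finite limits and wreath products. Then the kernel functors of $\mathcal D$ have right adjoints, and $\mathcal D$ is closed under semidirect products.*

*Proof.* The adjunction (1) restricts to $\mathcal D$. Also $H^B\in\mathcal D$ whenever $H,B\in\mathcal D$, since it is a kernel.

Let $B\in\mathcal D$ act on $X\in\mathcal D$, and define the equivariant embedding $j:X\to X^B$ by $j(x)(b)=b\cdot x$. Consider the equivariant homomorphisms $X^B\rightrightarrows(X^B)^B$ given by
$$f\mapsto(b\mapsto b\cdot f),\qquad f\mapsto\big(b\mapsto j(f(b))\big).$$
They agree on $f$ exactly when $f(cb)=c\cdot f(b)$ for all $b,c$, that is, when $f=j(f(1))$. Hence $X\rtimes B$ is the equaliser of two homomorphisms $X\wr B\rightrightarrows X^B\wr B$. ∎

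With (G1), this proves the "if" part and the last sentence of Theorem A.

## 3. The representation theorem

Let $\mathcal C$ be LACC. Then each $K_B$ preserves coproducts. For $A\in\mathcal C$, let $\iota_0,\iota_1:A\to A+A$ be the injections, and let
$$\kappa:GA\to A+A$$
be the kernel of the codiagonal $A+A\to A$. Let $\varepsilon:GA\to A$ be the restriction of the morphism that is zero on $\iota_0$ and the identity on $\iota_1$.

By protomodularity, $\kappa$ and $\iota_0$ are jointly strongly epic. Composing with the split epimorphism just described shows that **$\varepsilon$ is a strong epimorphism**.

For groups, $GA$ is free on $A\setminus\{1\}$. The construction is modelled on the suspension of a loop space and on Kan's description of cogroups in groups [Ka].

### 3.1. The group law

**Lemma 3.1.** *The functor $E_A=\mathcal C(GA,-)$ has a natural group structure with unit $0$. In $E_A(A+A)$ we have*
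$$\kappa=(\iota_1\varepsilon)\cdot(\iota_0\varepsilon)^{-1}.\tag{2}$$

*Proof.* For a finite non-empty set $I$, let $G_I$ be the kernel of the codiagonal $\coprod_IA\to A$. This is functorial in $I$, vanishes on singletons, and $G_{\{0,1\}}=GA$. Let $d_{ij}:GA\to G_I$ be induced by $1\mapsto i$, $0\mapsto j$. Then $d_{ii}=0$. For $\varphi:G_I\to Y$, write $\varphi_{ij}=\varphi d_{ij}$.

Suppose $I=I'\cup I''$ and $I'\cap I''=\{i\}$. Then $\coprod_IA$ is the coproduct in $\mathrm{Pt}_A$ of $\coprod_{I'}A$ and $\coprod_{I''}A$, all with section $\iota_i$. Hence $G_I=G_{I'}+G_{I''}$. It follows that $d_{10},d_{21},\dots,d_{n,n-1}$ exhibit $G_{\{0,\dots,n\}}$ as a coproduct of $n$ copies of $GA$.

Given $f,g:GA\to Y$, let $\varphi:G_{\{0,1,2\}}\to Y$ be the unique morphism with $\varphi_{21}=f$ and $\varphi_{10}=g$. Define $f\cdot g=\varphi_{20}$. This is natural in $Y$. By functoriality in $I$, every $\varphi:G_I\to Y$ satisfies
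$$\varphi_{il}=\varphi_{ij}\cdot\varphi_{jl}\qquad(i,j,l\in I).$$
Taking $I=\{0,1,2,3\}$ gives associativity. Taking $I=\{0,1\}$ shows that $0$ is a unit and that $f_{01}$ is inverse to $f=f_{10}$.

Finally, let $\varphi$ be the restriction to $G_{\{0,1,2\}}$ of $(0,\iota_0,\iota_1):A+A+A\to A+A$. Then $\varphi_{20}=\iota_1\varepsilon$, $\varphi_{21}=\kappa$ and $\varphi_{10}=\iota_0\varepsilon$. This gives (2). ∎

Let $\Lambda:\mathcal C\to\mathsf{Grp}$ preserve finite limits. We write $f(a)$ for $\Lambda(f)(a)$, and $a_i$ for $\iota_i(a)$. For $a\in\Lambda A$, put
$$\eta(a)=a_1a_0^{-1}\in\Lambda(GA)\subseteq\Lambda(A+A).$$
Then $\varepsilon(\eta(a))=a$. For $\Lambda=E_A$, equation (2) says that $\eta(\varepsilon)=1_{GA}$.

**Lemma 3.2.** *Natural homomorphisms $\theta:E_A\to\Lambda$ correspond bijectively to elements $a\in\Lambda A$, by $a=\theta(\varepsilon)$ and $\theta(f)=f(\eta(a))$.*

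*Proof.* Given $a$, we have
$$d_{20}\eta(a)=a_2a_0^{-1}=d_{21}\eta(a)\cdot d_{10}\eta(a).$$
Hence $f\mapsto f(\eta(a))$ is a natural homomorphism, and it sends $\varepsilon$ to $a$. Conversely, a natural homomorphism $\theta$ commutes with $\eta$. So
$$\theta(f)=f(\theta(1_{GA}))=f(\theta(\eta(\varepsilon)))=f(\eta(\theta(\varepsilon))).\qquad∎$$

### 3.2. The embedding

Let $\mathcal S$ have the same objects as $\mathcal C$, and let $\mathcal S(A,B)$ be the set of natural homomorphisms $E_B\to E_A$. By Lemma 3.2, $\mathcal S(A,B)\cong\mathcal C(GA,B)$. In particular, $0$ is a zero object of $\mathcal S$. Define
$$U:\mathcal C\to\mathcal G(\mathcal S),\qquad (UY)(A)=\mathcal C(GA,Y).$$
This functor preserves limits. Since $\varepsilon\in(UB)(B)$ is a strong epimorphism, we have:

> **(U1)** $U$ is faithful. A morphism $h:B\to Y$ factors through a subobject $M\le Y$ if and only if $Uh$ takes values in $UM$.

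By Lemma 3.2, the set-valued presheaf underlying $UB$ is $\mathcal S(-,B)$. The Yoneda lemma therefore gives:

> **(U2)** Every map $UB\to UY$ has the form $b\mapsto f(\eta(b))$ for a unique morphism $f:GB\to Y$.

The next lemma is the key step.

**Lemma 3.3.** *Every map $\psi:UA\times UB\to UY$ with $\psi(1,b)=1$ has the form*
$$\psi(a,b)=g\big(b\,\eta(a)\,b^{-1}\big)$$
*for a unique $g:B\flat GA\to Y$. The conjugation is computed in $U(B+GA)$.*

*Proof.* Put $Q=A\times B$. Let $N$ be the kernel of $Q+Q\to Q\to A$. We have pushout decompositions
$$Q+Q=Q+_A(A+Q),\qquad A+Q=(A+A)+_AQ.$$
The first uses the summand $A$ of $A+Q$, and the second uses $\iota_1:A\to A+A$. Each is a coproduct in $\mathrm{Pt}_A$. The kernel of a point does not depend on its section, so
$$N=B_0+GA+B_1,$$
where $B_i$ is the copy of $B$ in the $i$-th copy of $Q$.

Now $GQ$ is the kernel of the morphism $N\to B$ with components $(1,0,1)$. With section $B_0$, this point is the coproduct in $\mathrm{Pt}_B$ of $B_0+B_1$ and $B_0+GA$. Therefore
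$$GQ=GB+B\flat GA.$$
In $U(Q+Q)$ we compute
$$\eta(a,b)=b_1a_1a_0^{-1}b_0^{-1}=\eta(b)\cdot b_0\,\eta(a)\,b_0^{-1}.$$
By (U2), every map $UQ\to UY$ is thus uniquely of the form $f(\eta(b))\cdot g(b\,\eta(a)\,b^{-1})$, with $f:GB\to Y$ and $g:B\flat GA\to Y$. It is trivial at $a=1$ exactly when $f=0$. ∎

Write $W_BY\to B$ for the value at $Y$ of the right adjoint of $K_B$. Let $\Pi$ be its kernel and $e:\Pi\to Y$ the counit. Then $U(W_BY)=U\Pi\rtimes UB$. By (1), $Ue$ gives an equivariant homomorphism $\Theta:U\Pi\to(UY)^{UB}$.

**Lemma 3.4.** *$\Theta$ is invertible. Hence $U(W_BY)\cong UY\wr UB$ as points over $UB$, naturally in $Y$.*

*Proof.* An element of $(U\Pi)(A)$ is a morphism $r:GA\to\Pi$. Its image under $\Theta$ is the map
$$(a,b)\mapsto e\big(b\,r(\eta(a))\,b^{-1}\big).$$
The left and right adjoints of $K_B$ give bijections
$$\mathcal C(GA,\Pi)\cong\mathrm{Pt}_B(B+GA,\,W_BY)\cong\mathcal C(B\flat GA,Y).$$
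If $r$ corresponds to $g$, the displayed map is $(a,b)\mapsto g(b\,\eta(a)\,b^{-1})$. So $\Theta$ is bijective by Lemma 3.3. ∎

**Lemma 3.5.** *$U$ is full.*

*Proof.* Let $\phi:UB\to UY$ be a homomorphism, and write $\phi(b)=f(\eta(b))$. The codiagonal $B+B\to B$, with section $\iota_0$, is a point with kernel $GB$. So $f$ has an adjoint morphism of points $w:B+B\to W_BY$.

Under $\Theta$, the element $w(\eta(b))$ is the function
$$x\longmapsto f\big(x_0\,\eta(b)\,x_0^{-1}\big)=f\big(\eta(x)^{-1}\eta(xb)\big)=\phi(x)^{-1}\phi(xb)=\phi(b).$$
Since $b_1=\eta(b)b_0$, we obtain $w(b_1)=(\text{constant }\phi(b),\,b)$.

Let $c:Y\times B\to W_BY$ be the morphism of points adjoint to $1_Y$. Then $Uc$ is the inclusion of the pairs (constant function, $b$). By (U1), $c$ is monic and $w\iota_1$ factors through it. The resulting component $h:B\to Y$ satisfies $Uh=\phi$. ∎

This completes the proof of Theorem A. From now on we use freely that the essential image of $U$ is closed under finite limits, the powers $H^B$, and semidirect products.

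**Corollary 3.6.** *A subobject $N\le X$ is normal if and only if $UN$ is normal in $UX$.*

*Proof.* $U$ preserves kernels, which gives one direction. Conversely, suppose $UN$ is normal. Then $(n,x)\mapsto(nx,x)$ embeds $UN\rtimes UX$ in $UX\times UX$. By Theorem A this comes from a reflexive relation on $X$. That relation is a kernel pair, and the kernel of its quotient is $N$. ∎

## 4. Actions: proof of Theorem B

Let $\mathrm{SplExt}(B,X)$ be the set of isomorphism classes of split extensions of $B$ with kernel $X$. We recall four notions.

* $\mathcal C$ is *action representable* if each functor $\mathrm{SplExt}(-,X)$ is representable [BJK].
* It is *weakly action representable* if each of these functors embeds in a representable one [Ja].
* It has *representable representations* if, for abelian $X$, the subfunctor of Beck modules (abelian group objects over $B$) is representable [GTVV].
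* It is *action accessible* if every split extension with kernel $X$ maps to a *faithful* one, meaning one that receives at most one morphism from any split extension with kernel $X$ [BJ]. Here morphisms are the identity on $X$.

### 4.1. Accessibility

Let $W\to B$ be a split extension with kernel $X$. The elements of $UB$ acting trivially on $UX$ form the equaliser of the two homomorphisms $UB\rightrightarrows(UW)^{UX}$ given by
$$b\mapsto(x\mapsto xbx^{-1}),\qquad b\mapsto(x\mapsto b).$$
So they form $UZ$ for some $Z\le B$. The group $UZ$ is normalised by $UB$ and centralised by $UX$. By Corollary 3.6, $Z$ is normal in both $B$ and $W$.

The quotients $W\to W/Z$ and $B\to B/Z$ have the same kernel, so the square they form is a pullback. Thus $W/Z\to B/Z$ is a split extension with kernel $X$, and it receives a morphism from the given one.

Define $Z'\le B/Z$ in the same way for this new extension. The preimage of $Z'$ in $B$ acts trivially on $UX$, so it lies in $Z$. Hence $Z'=0$.

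Now suppose two morphisms of split extensions into $W/Z\to B/Z$ have base components $g$ and $g'$. Then $g(b)^{-1}g'(b)$ acts trivially on $UX$ for every $b$. So $g=g'$, and the two morphisms are equal by protomodularity. This proves B(1).

### 4.2. The counterexample

Fix a prime $p$. We use three standard facts about pro-$p$ groups [RZ]:

* free pro-$p$ groups are projective;
* their closed subgroups are free;
* a homomorphism that is surjective on Frattini quotients is surjective.

Write $\sqcup$ for the coproduct of pro-$p$ groups. Let $\hat F$ be the free pro-$p$ group on a countably infinite set converging to $1$, and let $\hat F_n$ be the coproduct of $n$ copies of $\hat F$.

Let $\mathcal V_p$ be the variety whose Lawvere theory is the opposite of the category of the $\hat F_n$, $n\ge0$, and continuous homomorphisms. Each pro-$p$ group $H$ gives an algebra $JH=\mathrm{Hom}(\hat F,H)$, whose elements are the sequences in $H$ converging to $1$. The functor $J$ preserves finite limits and surjections, and $J\hat F_n$ is the free algebra on $n$ generators.

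The theory has exactly one constant, and termwise multiplication of sequences is a group operation in it. So $\mathcal V_p$ is semi-abelian.

**$\mathcal V_p$ is LACC.** We first show that kernel functors of pro-$p$ groups preserve binary coproducts. Let $B$ act continuously on $M$ and $N$. We have
$$M\sqcup N=\varprojlim\,(M/M'\sqcup N/N'),$$
where $M'$ and $N'$ range over the $B$-invariant open normal subgroups. On each term $B$ acts through a finite quotient, so it acts continuously on $M\sqcup N$. The pro-$p$ group $(M\sqcup N)\rtimes B$ is then the coproduct of the points $M\rtimes B$ and $N\rtimes B$.

By construction, $J$ preserves binary coproducts of the $\hat F_n$, and hence of their retracts. The kernel of $\hat F_m\sqcup\hat F_n\to\hat F_m$ is free of at most countable rank, so it is a retract of $\hat F$. Applying $J$ to the previous paragraph therefore proves (G2) for finitely generated free algebras. This suffices, by §2.

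**$\mathcal V_p$ is not weakly action representable.** Let $X=\mathbb F_p^3$. Each $p$-subgroup $H\le GL_3(\mathbb F_p)$ gives a Beck module $J(X\rtimes H)\to JH$ with kernel $JX$.

Suppose that the functor of Beck modules with kernel $JX$ embeds in $\mathrm{Hom}(-,Y)$ for some $Y\in\mathcal V_p$. We obtain morphisms $\tau_H:JH\to Y$, compatible with inclusions of subgroups.

For $i\ne j$, let $e_{ij}$ be the elementary matrix with entry $1$ in position $(i,j)$. Put
$$t_{ij}=\tau_{\langle e_{ij}\rangle}(e_{ij},1,1,\dots)\in Y.$$
If $\{i,j,l\}=\{1,2,3\}$, then $e_{il}$ and $e_{lj}$ generate a $p$-group, and $[e_{il},e_{lj}]=e_{ij}$. Hence
$$t_{ij}=[t_{il},t_{lj}].\tag{3}$$

Let $y_{ij}$ be the six generating sequences of $\hat F_6$. The endomorphism $\rho$ defined termwise by $y_{ij}\mapsto y_{ij}[y_{il},y_{lj}]^{-1}$ is the identity on the Frattini quotient. So $\rho$ and $J\rho$ are surjective. Let $t:J\hat F_6\to Y$ send $y_{ij}$ to $t_{ij}$. By (3), $t\circ J\rho=0$. Hence all $t_{ij}=1$.

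Take $H=\langle e_{12}\rangle$. The sequence $(e_{12},1,1,\dots)$ corresponds to a surjection $\hat F\to H$, so it generates $JH$. Thus $\tau_H=0$. The trivial module over $JH$ is also sent to $0$, since it is pulled back from the zero algebra. The two modules are different, because $e_{12}$ acts non-trivially on $X$. This contradiction proves B(2). ∎

## 5. Commutators: proof of Theorem C

Let $K\diamond L$ be the kernel of $K+L\to K\times L$. For $K,L\le X$, the Higgins commutator $[K,L]$ is by definition the image of $K\diamond L$ in $X$.

**Proposition 5.1.** *The morphism $G(K\times L)\to K\diamond L$ corresponding to the map $(k,l)\mapsto[k,l]$ is a regular epimorphism. Every map $\psi:UK\times UL\to UY$ with $\psi(k,1)=\psi(1,l)=1$ has the form $\psi(k,l)=f([k,l])$ for a unique $f:K\diamond L\to Y$.*

*Proof.* Put $H=K+L$, $Q=K\times L$ and $N=K\diamond L$. Let $p:H\to Q$ be the canonical morphism, and let $D\le N$ be the image of $GQ$.

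The map $s(k,l)=kl$ is a section of $Up$. The classical Kaluzhnin–Krasner formula defines a homomorphism
$$UH\to UN\wr UQ,\qquad h\mapsto(\lambda_h,p(h)),\qquad \lambda_h(q)=s(q)\,h\,s(q\,p(h))^{-1}.$$
By Theorem A it comes from a morphism $H\to W_QN$. For $k'\in UK$ and $l'\in UL$ we have
$$\lambda_{k'}(k,l)=[k,l]\,[kk',l]^{-1},\qquad\lambda_{l'}=1.$$
By (U1), both $K$ and $L$ map into $W_QD$. Hence so does their coproduct $H$. For $n\in UN$ we have $\lambda_n(1)=n$, so $D=N$. This proves the first assertion and the uniqueness of $f$.

For existence, write $\psi(q)=g(\eta(q))$ with $g:GQ\to Y$. The morphism $K+L\to Q+Q$ given by $k\mapsto k_0$, $l\mapsto l_1$ restricts to a morphism $j:N\to GQ$. We compute
$$j([k,l])=[k_0,l_1]=\eta(k,1)^{-1}\,\eta(k,l)\,\eta(1,l)^{-1}.$$
So $f=gj$ works. ∎

Theorem C(1) follows from the first assertion and (U2).

This also explains (NH). Let $K,L$ be normal in $X$, and put $D=[K,L]$. The elements of $UX$ all of whose conjugates lie in $UD$ form the pullback of $(UD)^{UX}$ along the conjugation homomorphism $UX\to(UX)^{UX}$. They therefore form a subobject in $\mathcal C$. It contains the commutators $[k,l]$, so it contains $D$. Thus $D$ is normal by Corollary 3.6.

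### The tensor product

By fullness of $U$, an object $M$ is abelian if and only if $UM$ is commutative. For abelian $M$ and arbitrary objects $A_1,\dots,A_n$ with $n\ge1$, let $\mathrm{Mult}(A_1,\dots,A_n;M)$ be the set of maps $\prod UA_i\to UM$ that are homomorphisms in each variable. By fullness, $\mathrm{Mult}(A;M)=\mathcal C(A,M)$.

This functor of $M$ is representable. Indeed, put $Q=\prod A_i$. By (U2), the condition in the $i$-th variable says that a morphism $GQ\to M$ coequalises a certain pair $G(Q\times A_i)\rightrightarrows GQ$. So the abelianisation of the joint coequaliser of these pairs represents the functor. For $n=2$, denote the representing object by $A_1\boxtimes A_2$ and the universal map by $(x,y)\mapsto x\boxtimes y$.

Consider the homomorphism
$$(UM)^{UA}\to(UM)^{UA\times UA},\qquad f\mapsto\big((x,y)\mapsto f(xy)f(x)^{-1}f(y)^{-1}\big).$$
By Theorem A, its kernel is $U\mathcal H(A,M)$ for an abelian object $\mathcal H(A,M)$. Currying gives
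$$\mathrm{Mult}(A_1,\dots,A_n,A;M)\cong\mathrm{Mult}(A_1,\dots,A_n;\mathcal H(A,M)).$$
In particular, $-\boxtimes A$ is left adjoint to $\mathcal H(A,-)$, as a functor from $\mathcal C$ to abelian objects. It therefore preserves cokernels and depends only on the abelianisation of its argument.

Currying all the remaining variables also gives
$$\mathrm{Mult}(A_1\boxtimes A_2,A_3,\dots,A_n;M)\cong\mathrm{Mult}(A_1,\dots,A_n;M).$$
Hence every bracketing of the $A_i$, in every order, represents the same functor, with the composite of the universal maps as universal element. This supplies the associativity and symmetry isomorphisms. They are coherent by uniqueness of the isomorphism between representing objects. This proves C(2).

### The Lie bracket

In the situation of C(3), put $\mathrm{gr}_n=X_n/X_{n+1}$, an abelian object. The groups $UX_n$ satisfy $[UX_m,UX_n]\subseteq UX_{m+n}$. By the classical theorem for such series [La], the commutator makes $\bigoplus UX_n/UX_{n+1}$ a presheaf of graded Lie rings.

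In particular, the commutator gives bihomomorphisms $UX_m\times UX_n\to U\mathrm{gr}_{m+n}$, and so morphisms $X_m\boxtimes X_n\to\mathrm{gr}_{m+n}$. These vanish on $X_{m+1}\boxtimes X_n$ and on $X_m\boxtimes X_{n+1}$. Since $\boxtimes$ preserves cokernels, they descend to
$$\mathrm{gr}_m\boxtimes\mathrm{gr}_n\to\mathrm{gr}_{m+n}.$$
Antisymmetry and the Jacobi identity can be checked after precomposing with the epimorphisms from the tensor products of the $X_n$. There they can be checked on the universal multihomomorphisms, where they hold by [La]. This proves C(3). ∎

## 6. Operadic varieties: proof of Theorem D

Let $P$ be the operad of $\mathcal V$, so that $P(1)=R$. For $R$-modules $M_i$, put
$$P_n(M_1,\dots,M_n)=P(n)\otimes_{R^{\otimes n}}(M_1\otimes\dots\otimes M_n),\qquad T=P_2.$$
The free algebra on an $R$-module $M$ is $FM=\bigoplus_{n\ge1}P_n(M,\dots,M)_{S_n}$. The multilinear component of $F(M_1\oplus\dots\oplus M_n)$ is $P_n(M_1,\dots,M_n)$. The abelian objects of $\mathcal V$ are the $R$-modules, with all higher operations zero.

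We add a fifth condition to (a)–(d).

> **(e)** For all $n\ge1$ and all $R$-modules $M_0,\dots,M_n$, composition gives an isomorphism
> $$\bigoplus_{i=1}^nP_n(M_1,\dots,T(M_0,M_i),\dots,M_n)\longrightarrow P_{n+1}(M_0,M_1,\dots,M_n).$$

### (d) ⇒ (b) ⇒ (c)

The usual proof for Lie algebras (cf. [BJK]) needs no unit. The functor $-\boxtimes X$ is cocontinuous, so it has a right adjoint $\mathcal H(X,-)$. The derivations form a Lie subalgebra $\mathrm{Der}\,X$ of the associative algebra $\mathcal H(X,X)$. A split extension of $B$ by $X$ is determined by its mixed bracket $B\boxtimes X\to X$. The Jacobi identity says precisely that the transpose of this bracket is a Lie morphism $B\to\mathrm{Der}\,X$. This gives (b).

Action representability implies (SH) [BJ]. Under (SH), every split extension with abelian kernel is a Beck module. This gives (c).

### (c) ⇒ (e)

Beck modules over $B$ are the modules over its enveloping algebra $\mathrm{Env}(B)$ [Fr]. For a free algebra,
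$$\mathrm{Env}(FM)=\bigoplus_{r\ge0}P_{r+1}(M,\dots,M,R)_{S_r}=R\oplus T(M,R)\oplus\cdots.$$
Consider the canonical homomorphism from the coproduct of $k$-algebras under $R$,
$$\mathrm{Env}(FM_1)*_R\dots*_R\mathrm{Env}(FM_n)\longrightarrow\mathrm{Env}(FM_1+\dots+FM_n).$$
By (c), restriction along it is a bijection on the module structures on any given $k$-module.

Restriction is also full. Indeed, a $k$-linear map $g:N\to N'$ is a module map exactly when the shear $(x,y)\mapsto(x,y+gx)$ transports the module structure of $N\oplus N'$ to itself. So the two module categories are isomorphic over $k$-Mod. A $k$-algebra is the endomorphism algebra of the forgetful functor on its modules, so the homomorphism is invertible.

Write $M\cdot N=T(M,N)$, with repeated products nested to the right. Taking multilinear components and tensoring over $R$ with $N$, we obtain
$$P_{n+1}(M_1,\dots,M_n,N)=\bigoplus_{\sigma\in S_n}M_{\sigma1}\cdots M_{\sigma n}\cdot N.\tag{4}$$

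Apply (4) to three variables, with each in turn as the innermost one. It shows that $P_3(M_0,M_1,N)$ is the direct sum of any two of
$$M_0\cdot M_1\cdot N,\qquad M_1\cdot M_0\cdot N,\qquad T(M_0,M_1)\cdot N.$$
Thus the projection of the third onto the first, along the second, is invertible.

Now expand both sides of (e) by (4), with $M_n$ innermost. The map splits as a direct sum over the orderings of $M_1,\dots,M_{n-1}$, and by symmetry it suffices to treat the standard ordering. The source and target summands are, for $1\le i\le n$,
$$V_i=M_1\cdots M_{i-1}\cdot T(M_0,M_i)\cdot M_{i+1}\cdots M_n,\qquad V'_i=M_1\cdots M_{i-1}\cdot M_0\cdot M_i\cdots M_n.$$
Here $V_n=V'_n$. For $i<n$, the summand $V_i$ maps into $V'_i\oplus V'_{i+1}$ with invertible first component. The map is triangular with invertible diagonal, which proves (e).

### (e) ⇒ (a)

We claim that for $m\ge0$ and $n\ge1$, composition gives an isomorphism
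$$\bigoplus_{I_1\sqcup\dots\sqcup I_n=\{1,\dots,m\}}P_n\big(P(M_{I_1},N_1),\dots,P(M_{I_n},N_n)\big)\longrightarrow P_{m+n}(M_1,\dots,M_m,N_1,\dots,N_n).$$
Here the $I_j$ may be empty, and $P(M_I,N)$ means $P_{|I|+1}((M_i)_{i\in I},N)$.

The claim is clear for $m=0$. For $m>0$, apply (e) to the variable $M_m$, both in the target and in the block containing it in the source. The map becomes a direct sum of instances of the case $m-1$, one for each remaining variable $Z$, with $Z$ replaced by $T(M_m,Z)$. The claim follows by induction.

Set all $M_i=M$ and all $N_j=N$, take coinvariants under $S_m\times S_n$, and sum over $m$ and $n$. This gives a natural isomorphism of algebras
$$F\big(\mathrm{Env}(FM)\otimes_RN\big)\cong FM\flat FN.$$
The left side takes direct sums in $N$ to coproducts. So (G2) holds for free algebras, and (a) follows.

### (a) ⇒ (e)

Grade all algebras by their degrees in $M_0,\dots,M_n$. Call a multidegree *square-free* if its entries are at most $1$. The morphisms
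$$F\big(M_i\oplus T(M_0,M_i)\big)\to FM_0\flat FM_i$$
are bijective in square-free degrees. The same is then true of their coproduct, because killing the other degrees is a reflection.

By (a), the target of the coproduct morphism is $FM_0\flat F(M_1\oplus\dots\oplus M_n)$. Its component in degree $(1,\dots,1)$ is the map in (e).

### (a) ⇒ (d)

Theorem C gives a closed, associative and symmetric product $\boxtimes$ on $R$-Mod, with $FM\boxtimes FN=M\boxtimes N$.

*Step 1: $\boxtimes\cong T$.* The algebra $FM\diamond FN$ is the sum of the components of $F(M\oplus N)$ of bidegree $(i,j)$ with $i,j\ge1$. Let $\pi$ be its projection onto the $(1,1)$-component $T(M,N)$. Modulo terms of total degree $\ge3$, this component is central. So $(x,y)\mapsto\pi([x,y])$ is a bihomomorphism. It defines a natural morphism
$$\beta:M\boxtimes N\to T(M,N),\qquad\beta(x\boxtimes y)=\pi([x,y]).$$

Conversely, Proposition 5.1 gives a natural morphism $f:FM\diamond FN\to M\boxtimes N$ with $f([x,y])=x\boxtimes y$. An element of degree $i\ge2$ in $M$ is the image, under the codiagonal $M\oplus M\to M$, of an element of $F(M\oplus M)\diamond FN$ killed by both projections $M\oplus M\to M$. Since $\boxtimes$ is additive and $f$ is natural, $f$ kills it. The same holds for $j\ge2$.

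Hence $f=\bar f\pi$ for some $\bar f$. The two universal properties give $\bar f\beta=1$ and $\beta f=\pi$. So $\beta$ is invertible. In particular, $\boxtimes$ is $k$-bilinear, and is a tensor structure.

*Step 2: the bracket.* Give the underlying $R$-module of each $X\in\mathcal V$ the natural bracket
$$X\boxtimes X\xrightarrow{\ \beta\ }T(X,X)\to X.$$
Suppose first that $X=\bigoplus_{n\ge1}X^n$ is free, and filter it by the ideals $X^{\ge n}$. The composite
$$FX^m\diamond FX^n\to X^{\ge m+n}\to X^{m+n}$$
is $\pi$ followed by the structure map $T(X^m,X^n)\to X^{m+n}$. Thus our bracket agrees with that of Theorem C(3), and is a Lie bracket. Every algebra is a quotient of a free one, so the same holds for all $X$.

*Step 3: no other operations or identities.* Let $\mathcal W$ be the category of Lie algebras for $\boxtimes$. Since
$$M\boxtimes N=(R\boxtimes R)\otimes_{R\otimes R}(M\otimes N),$$
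it is an operadic variety, with operad $P'$ say. Step 2 gives a morphism of operads $P'\to P$.

In arity one, $P'(1)$ is a quotient of $R$, and the composite $R\to P'(1)\to P(1)$ is the identity. In arity two, $P'_2$ is a quotient of $\boxtimes$ by antisymmetry, and the composite $\boxtimes\to P'_2\to P_2$ is $\beta$. So $P'\to P$ is invertible in arities one and two.

Both operads satisfy (e): $P$ by (a), and $P'$ by (d). By induction on the arity, $P'\cong P$. This proves the equivalence of (a)–(d).

### Finitely many binary operations

Under the final hypotheses of Theorem D, we have $R=k$, and $D=k\boxtimes k\cong P(2)$ is finite-dimensional. It remains to prove the following lemma.

The proof uses the leg algebras of a solution of the pentagon equation, as in [BS, Da]. We recall that such categories also occur in unpublished notes of Boyarchenko, and we claim no novelty for the lemma itself.

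**Lemma 6.1.** *A tensor structure on vector spaces with $\dim(k\boxtimes k)<\infty$ is either zero or the usual one.*

*Proof.* Write $X\boxtimes Y=X\otimes D\otimes Y$, and assume $D\ne0$. Put $A=\mathrm{End}(D)$. By naturality, the associator is given by an invertible $\Phi\in A\otimes A$, and the symmetry by an involution $\tau\in A$. Let $\chi$ be the flip of $D\otimes D$. The pentagon and hexagon axioms read
$$\Phi_{12}\Phi_{23}=\Phi_{23}\Phi_{13}\Phi_{12},\qquad \Phi\,\tau_2\,\chi\,\Phi=\tau_2\,\Phi\,\tau_1.\tag{5}$$

Let $L=\{(1\otimes f)\Phi: f\in A^*\}$ and $L'=\{(f\otimes1)\Phi:f\in A^*\}$. Then $\Phi\in L\otimes L'$. The pentagon can be rewritten in the two forms
$$\Phi_{13}\Phi_{12}=\Phi_{23}^{-1}\Phi_{12}\Phi_{23},\qquad\Phi_{23}\Phi_{13}=\Phi_{12}\Phi_{23}\Phi_{12}^{-1}.\tag{6}$$
The first shows that $L$ is closed under products, and the second shows the same for $L'$.

By finite dimensionality, $1$ and $\Phi^{-1}$ are polynomials in $\Phi$ without constant term. So both lie in $L\otimes L'$. In particular, $1\in L$ and $1\in L'$.

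Choose $u\in A^*$ with $(u\otimes1)\Phi=1$. Applying $u\otimes f\otimes g$ to the first equation of (6) shows that $u$ is multiplicative on $L$. It is non-zero on $L$, so $u|_L:L\to k$ is a unital algebra homomorphism.

Let $a\in A$, and put $x=\Phi(1\otimes a)\Phi^{-1}\in L\otimes A$. Then $(u\otimes1)x=a$. The hexagon gives
$$\chi=\Psi\cdot\Phi\tau_1\Phi^{-1},\qquad\text{where }\Psi=\tau_2\Phi^{-1}\tau_2\text{ and }\Psi^{\pm1}\in L\otimes A.$$
Since $x$ commutes with $\Phi\tau_1\Phi^{-1}$, we get $\chi x\chi^{-1}=\Psi x\Psi^{-1}\in L\otimes A$. Hence $x\in A\otimes L$, and so $a=(u\otimes1)x\in L$.

Thus $L=\mathrm{End}(D)$, and this algebra has a unital homomorphism to $k$. Therefore $\dim D=1$. Now (5) forces $\Phi=1$ and $\tau=1$. ∎

This completes the proof of Theorem D.

**Remark.** The finiteness hypothesis is necessary. Let $D$ have the real interval $(0,1)$ as a basis. Iterated convex combination identifies the basis of each bracketed $n$-fold product of $k$ with the open $(n-1)$-simplex. This defines a tensor structure. Its Lie algebras form a LACC, action representable variety with infinitely many linearly independent brackets.
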